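\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\renewcommand{\thetrma}{\Alph{trma}}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}

\title{A short proof of the order estimates for widths\\
of weighted Besov classes with a singular weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vasil'eva's theorem on the Kolmogorov and linear
widths of Besov classes with weights singular at the origin. All the upper
estimates follow from one product inequality for balls in a mixed norm and
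one geometric series. The only results quoted are the wavelet description
of the spaces and Chevet's inequality.
\end{abstract}

\section{Introduction}

This paper contains a new proof, in full generality, of the main theorem
of \cite{V}. That theorem gives the orders of the widths of embeddings
between Besov spaces whose weights have a limiting singularity at the origin.

We write $p'=p/(p-1)$, $t_+=\max\{t,0\}$, and $[t]$ for the integer part
of $t$. The symbol $|\cdot|$ stands for a fixed norm on $\R^d$. Constants
in $\lesssim$, $\gtrsim$, $\asymp$ may depend on the fixed exponents and
weights, but not on ranks, dimensions of blocks or summation indices.

\begin{Def}
Let $w_Q$ be the mean value of a weight $w$ over $Q\subset\R^d$. The
Muckenhoupt class $\mathcal A_\infty$ consists of the weights such that,
for some $\eta>0$, the product $w_Q\,((w^{-\eta})_Q)^{1/\eta}$ is bounded
over all balls $Q$.
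\end{Def}

\begin{Def}
Let $w\in\mathcal A_\infty$, $s\in\R$, $1<p,q<\infty$. Let $\mathcal F$ be
the Fourier transform and $(\varphi_j)_{j\ge0}$ a smooth dyadic resolution
of unity. The space $B^s_{p,q}(\R^d,w)$ consists of the tempered
distributions $f$ with finite norm
$$
\Bigl(\sum_{j\ge0}2^{jsq}\Bigl(\int_{\R^d}
|\mathcal F^{-1}(\varphi_j\mathcal Ff)|^p\,w\,dx\Bigr)^{q/p}\Bigr)^{1/q}.
$$
\end{Def}

For a bounded operator $T:X\to Y$, the Kolmogorov widths, the linear widths
and the approximation numbers are
$$
d_n(T)=\inf_{\dim L\le n}\ \sup_{\|x\|_X\le1}\ \inf_{y\in L}\|Tx-y\|_Y,
$$
$$
\lambda_n(T)=\inf_{A:Y\to Y}\|T-AT\|,\qquad
a_n(T)=\inf_{A:X\to Y}\|T-A\|.
$$
Here $L$ is a subspace of $Y$ and $A$ is a bounded linear operator of rank
at most $n$. Thus $d_n\le a_n\le\lambda_n$. When $T$ is the identity map,
we also write $d_n(X\to Y)$, and so on.

The orders of widths of finite-dimensional $l_p$-balls, on which this
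subject rests, are due to Kashin \cite{Ka} and Gluskin \cite{G1,G2}.
Embeddings of Besov spaces with polynomial weights were studied by
Skrzypczak \cite{Sk} and by Zhang and Fang \cite{ZF}. Muckenhoupt weights
were treated by Haroske and Skrzypczak \cite{HS}. The weights below were
considered by Vasil'eva, for Sobolev classes in \cite{V0} and for Besov
classes in \cite{V}. They lead to balls in mixed norms, for which later
results can be found in \cite{DU,MR,V2}. Recently Guo \cite{Guo} used
Gaussian approximants acting on several wavelet levels to settle a critical
unweighted problem.

We now state the theorem. Throughout,
$$
1<p_1\le p_2<\infty,\qquad 1<q_1\le q_2<\infty,\qquad
\delta:=s_1-s_2+\frac d{p_2}-\frac d{p_1}>0.
$$
For $h\in\{g,v\}$ let
$$
h(r)=\begin{cases}
r^{-\beta_h}|\log_2r|^{-\alpha_h}\rho_h(|\log_2r|),&0<r\le1/2,\\
r^{-\gamma_h},&r>1/2,
\end{cases}
$$
where $\rho_h:[1,\infty)\to(0,\infty)$ is absolutely continuous,
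$y\rho_h'(y)/\rho_h(y)\to0$ as $y\to\infty$, and
$$
\beta_g+\beta_v=\delta<\gamma_g+\gamma_v,\quad
\alpha:=\alpha_g+\alpha_v>0,\quad
\beta_g,\gamma_g>-\frac d{p_1},\quad \beta_v,\gamma_v<\frac d{p_2}.
$$
Set $\rho=\rho_g\rho_v$, $w_1(x)=g(|x|)^{-p_1}$ and $w_2(x)=v(|x|)^{p_2}$.
The operator under study is
$$
\Id:B^{s_1}_{p_1,q_1}(\R^d,w_1)\to B^{s_2}_{p_2,q_2}(\R^d,w_2).
$$

We treat four cases together. In each of them the table specifies a width
$\mu_n$ and two numbers $\bar p$, $\kappa_p$. The numbers $\bar q$,
$\kappa_q$ are obtained from $q_1,q_2$ by the same formulas.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
&\text{conditions}&\mu_n&\bar p&\kappa_p\\ \hline
\text{(a)}&p_2,q_2\ge2&d_n&p_2&\frac1{\max\{p_1,2\}}-\frac1{p_2}\\
\text{(b)}&p_1,q_1\le2\le p_2,q_2&a_n&\min\{p_2,p_1'\}&\frac12-\frac1{\bar p}\\
\text{(c)}&p_2,q_2\le2&d_n\text{ or }a_n&2&0\\
\text{(d)}&p_1,q_1\ge2&a_n&2&0
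\end{array}
$$
Note that always $0\le\kappa_p\le\frac12-\frac1{\bar p}$. Put
$$
\theta_1=\frac\delta d+\kappa_p,\qquad \theta_2=\frac{\bar p\delta}{2d},\qquad
\theta_3=\alpha+\kappa_q,\qquad \theta_4=\frac{\bar q\alpha}2,
$$
and $\sigma_1=\sigma_2=0$, $\sigma_3=1$, $\sigma_4=\bar q/2$. Let $J$ be the
set $\{1,2,3,4\}$, with $1$ removed if $\bar p=2$ and $4$ removed if
$\bar q=2$.

\begin{Trm}[Vasil'eva \cite{V}]\label{main}
The operator $\Id$ is compact and $\lambda_n(\Id)=a_n(\Id)$. In each of the
cases {\rm(a)--(d)}, if $\min_{j\in J}\theta_j$ is attained at a single
index $j_*\in J$, then
$$
\mu_n(\Id)\asymp n^{-\theta_{j_*}}\rho(n^{\sigma_{j_*}}),\qquad n\in\N.
$$
\end{Trm}

Cases (a) and (b) are parts 1 and 2 of \cite[Theorem 1]{V}. In the notation
used there, $\kappa_p=\lambda(\mathbf p)(\frac12-\frac1{p_2})$ in case (a).
Cases (c) and (d) make up part 3. In these two cases $J=\{2,3\}$, the
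hypothesis reads $\alpha\ne\delta/d$, and the order is that of
$\max\{n^{-\delta/d},n^{-\alpha}\rho(n)\}$.

The only earlier proof known to us is the original one. It uses the
Kashin--Gluskin theorem, estimates of Kolmogorov widths in mixed norms in
three regimes, and a construction of polytopes for linear widths. The
wavelet indices near the origin are then covered by six families depending
on $n$. The resulting sums are estimated case by case, with the help of a
lemma on piecewise affine exponents.

Our simplification comes from the form of the finite-dimensional estimate.
In Theorem~\ref{prod} the widths of an $m\times k$ block are bounded by
$n^{-\theta}m^{f_p(\theta)}k^{f_q(\theta)}$ for every $\theta>0$. The inner
and outer exponents do not interact in this bound, so there are no regimes
to compare. One partition of all the indices, independent of $n$, and one
geometric series then suffice. The lower estimates need no mixed norms.
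In particular, we neither use nor reprove the two-sided finite-dimensional
results of \cite{V}.

The individual tools are known. Random approximants go back to
\cite{Ka,G2}. Inequality \eqref{cov} below and its proof by decoupling
appear in \cite[Lemma 4.2]{Guo}, and Lemma~\ref{gauss}(ii) is the estimate
of Pajor and Tomczak-Jaegermann \cite{PT}. Gaussian methods were applied to
mixed norms in \cite{DU}. The use of H\"older's inequality in
Theorem~\ref{prod} and the averaging in Lemma~\ref{low} come from
\cite{G1}, and both are also used in \cite{V}. Distributing the rank among
blocks is Maiorov's method \cite{Ma}. Using two exponents $\theta$, one on
each side of a critical scale, is familiar from the operator ideal
technique of \cite{KLSS,Sk}. Every estimate of widths that we need is
proved below.

\section{Preliminary results}

Let $\xi$ denote a standard Gaussian vector. For a nonempty compact set $K$
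in a Euclidean space put
$$
r(K)=\sup_{x\in K}\|x\|_2,\qquad \omega(K)=\E\sup_{x\in K}\langle\xi,x\rangle.
$$

\begin{trma}[Chevet \cite{Ch}]\label{chevet}
Let $K\subset\R^N$ and $M\subset\R^n$ be compact, and let $G$ be an
$n\times N$ matrix with independent standard Gaussian entries. Then
$$
\E\sup_{x\in K,\,y\in M}\langle Gx,y\rangle
\le\sqrt2\,\bigl(r(K)\omega(M)+r(M)\omega(K)\bigr).
$$
\end{trma}

This is the Sudakov--Fernique comparison of $\langle Gx,y\rangle$ with
$\sqrt2\,(r(M)\langle\xi,x\rangle+r(K)\langle\xi',y\rangle)$, where $\xi$
and $\xi'$ are independent; see also \cite[Sections 7.2 and 8.7]{Ver}.

Let $(\psi_i)_{i\in\mathcal N}$ be an orthonormal system of Daubechies
wavelets on $\R^d$. Its indices are the triples $i=(\nu,\z,e)$ with level
$\nu\in\Z_+$, position $\z\in\Z^d$ and type $1\le e<2^d$, together with
the triples $(0,\z,0)$ for the shifts of the scaling function. Let
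$l_{p,q}$ be the space of sequences on $\mathcal N$ with finite norm
$$
\Bigl(\sum_\nu\Bigl(\sum_{\z,e}|c_{\nu,\z,e}|^p\Bigr)^{q/p}\Bigr)^{1/q}.
$$
Put $Q_{\nu,\z}=2^{-\nu}(\z+[-\frac12,\frac12]^d)$ and $w(Q)=\int_Qw\,dx$.

\begin{trma}[Haroske and Skrzypczak \cite{HS}]\label{wav}
Let $w\in\mathcal A_\infty$, $s\in\R$, $1<p,q<\infty$. If the wavelets are
smooth enough, then
$$
f\mapsto\bigl(2^{\nu(s+d/2)}\,w(Q_{\nu,\z})^{1/p}\,
\langle f,\psi_{\nu,\z,e}\rangle\bigr)_{(\nu,\z,e)\in\mathcal N}
$$
is an isomorphism of $B^s_{p,q}(\R^d,w)$ onto $l_{p,q}$, and every $f$ in
this space is the sum of its wavelet series.
\end{trma}

We apply this to our weights. Integration of $\rho'/\rho$ shows that for
each fixed $\varepsilon>0$
\begin{equation}\label{slow}
\rho(y)\lesssim\rho(z)\max\{y/z,\,z/y\}^\varepsilon,\qquad y,z\ge1,
\end{equation}
and the same is true of $\rho_g$ and $\rho_v$. Write either weight as
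$w(x)=W(|x|)$. By the restrictions on $\beta_h$ and $\gamma_h$, there are
$b_1>0$ and $b_2<d$ such that
$$
(r/R)^{b_1}\lesssim W(r)/W(R)\lesssim(r/R)^{-b_2},\qquad 0<r\le R.
$$
Let $Q$ be a ball or a cube, and let $R=\sup_{x\in Q}|x|$. Either
$|x|\ge R/2$ on $Q$, or $Q$ fills at least a fixed proportion of
$\{|x|\le R\}$. In both cases the mean of $(|x|/R)^b$ over $Q$ is of order
$1$ for each fixed $b>-d$. Hence $w_Q\asymp W(R)$, and
$(w^{-\eta})_Q\lesssim W(R)^{-\eta}$ for $0<\eta<d/b_1$. In particular,
$w\in\mathcal A_\infty$.

Use the same wavelets for both spaces. Theorem~\ref{wav} turns $\Id$ into
the diagonal operator $D:l_{p_1,q_1}\to l_{p_2,q_2}$ with entries
\begin{equation}\label{tau}
\tau_{\nu,\z}=2^{-\nu(s_1-s_2)}
\frac{w_2(Q_{\nu,\z})^{1/p_2}}{w_1(Q_{\nu,\z})^{1/p_1}}
\asymp2^{-\nu\delta}\,(gv)\bigl(2^{-\nu}(1+\|\z\|_\infty)\bigr).
\end{equation}
So it is enough to estimate $\mu_n(D)$. We may take the scalars to be real,
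since separating real and imaginary parts gives
$\mu^{\R}_{2n}(D)\le\mu^{\mathbb C}_n(D)\le2\mu^{\R}_n(D)$.

For real $x>0$ put $\mu_x=\mu_{[x]}$; thus $\mu_x(T)=\|T\|$ for $x<1$.
The definitions give $\mu_x(RTS)\le\|R\|\,\mu_x(T)\,\|S\|$ and
\begin{equation}\label{add}
\mu_x\Bigl(\sum_jT_j\Bigr)\le\sum_j\mu_{x_j}(T_j)
\quad\text{if}\quad\sum_jx_j\le x,\quad\sum_j\|T_j\|<\infty.
\end{equation}
To see \eqref{add}, add the approximating subspaces or operators for the
finitely many $j$ with $x_j\ge1$, and approximate the other $T_j$ by zero.

\section{Estimates for widths of finite-dimensional balls}

\begin{Lem}\label{gauss}
Let $F$ be $\R^N$ with a norm $\|\cdot\|_F\le\|\cdot\|_2$, and let $F^*$ be
$\R^N$ with the dual norm. For $n\in\N$ put
$\varepsilon=n^{-1/2}\,\E\|\xi\|_F$. Then
\begin{enumerate}
\item[\rm(i)] $a_n(F^*\to F)\le\min\{1,11\varepsilon\}$;
\item[\rm(ii)] there is a subspace $H$ of codimension at most $n$ such that
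$\|y\|_2\le8\varepsilon\|y\|_{F^*}$ for all $y\in H$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $K=-K\subset\R^N$ be compact, $r=r(K)$ and $\omega=\omega(K)$. For a
matrix $S$ put $\|S\|_K=\sup_{x,y\in K}\langle Sx,y\rangle$. We first find
a matrix $A$ of rank at most $n$ with
\begin{equation}\label{cov}
\|I-A\|_K\le\frac{7r\omega}{\sqrt n}+\frac{4\omega^2}n.
\end{equation}
Take independent standard Gaussian $n\times N$ matrices $G$ and $G_1$. The
matrices $U=(G+G_1)/\sqrt2$ and $V=(G-G_1)/\sqrt2$ are again independent
and standard Gaussian, and
$$
G^TG-G_1^TG_1=U^TV+V^TU,\qquad \E\,G_1^TG_1=nI.
$$
By Jensen's inequality and Theorem~\ref{chevet}, applied with $U$ fixed,
$$
\E\|G^TG-nI\|_K\le2\,\E\sup_{x,y\in K}\langle Vx,Uy\rangle
\le2\sqrt2\,\bigl(r\,\E\,\omega(UK)+\omega\,\E\,r(UK)\bigr).
$$
For fixed $\xi\in\R^n$, the vector $U^T\xi$ is $\|\xi\|_2$ times a standard
Gaussian vector. Hence $\E\,\omega(UK)\le\sqrt n\,\omega$.
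Theorem~\ref{chevet}, with $M$ the Euclidean unit ball, gives
$\E\,r(UK)\le\sqrt2\,(r\sqrt n+\omega)$. Since $2\sqrt2+4<7$, some
realization of $A=G^TG/n$ satisfies \eqref{cov}.

Let $B$ be the unit ball of $F^*$. Then $r(B)\le1$ and
$\omega(B)=\varepsilon\sqrt n$. Taking $K=B$, we get
$a_n(F^*\to F)\le\min\{1,7\varepsilon+4\varepsilon^2\}$, which implies (i).

For (ii) take $K=\{y\in B:\|y\|_2\le8\varepsilon\}$ and $H=\ker A$. If (ii)
failed, then by scaling there would be $y\in H\cap K$ with
$\|y\|_2=8\varepsilon$. This is impossible, because \eqref{cov} would give
$64\varepsilon^2=\langle y-Ay,y\rangle\le56\varepsilon^2+4\varepsilon^2$.
\end{proof}

Let $l^{m,k}_{p,q}$ be $\R^{mk}$ with the norm
$\|y\|_{p,q}=\bigl(\sum_{j=1}^k(\sum_{i=1}^m|y_{ij}|^p)^{q/p}\bigr)^{1/q}$,
and let $\id_{m,k}:l^{m,k}_{p_1,q_1}\to l^{m,k}_{p_2,q_2}$ be the identity
map. Put
$$
f_p(\theta)=\max\Bigl\{\theta-\kappa_p,\ \frac{2\theta}{\bar p}\Bigr\},\qquad
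f_q(\theta)=\max\Bigl\{\theta-\kappa_q,\ \frac{2\theta}{\bar q}\Bigr\}.
$$

\begin{Trm}\label{prod}
In each of the cases {\rm(a)--(d)} and for every fixed $\theta>0$,
\begin{equation}\label{key}
\mu_x(\id_{m,k})\lesssim x^{-\theta}\,m^{f_p(\theta)}\,k^{f_q(\theta)},
\qquad x>0,\quad m,k\in\N.
\end{equation}
\end{Trm}

\begin{proof}
The left-hand side is at most $1$, and it vanishes for $x\ge mk$. So we may
assume that $x=n$ is an integer with $1\le n<mk$. In cases (c) and (d) the
right-hand side is $(mk/n)^\theta\ge1$, and there is nothing to prove.

For $\theta\ge\frac12$ we have $f_p(\theta)=\theta-\kappa_p$, because
$\kappa_p\le\frac12-\frac1{\bar p}$; likewise for $f_q$. The right-hand
side of \eqref{key} therefore increases with $\theta$ in this range, and it
suffices to consider $\theta\le\frac12$.

Apply Lemma~\ref{gauss} to $F=l^{m,k}_{\bar p,\bar q}$. With
$u=\max\{\bar p,\bar q\}$, H\"older's inequality gives
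\begin{equation}\label{eps}
\varepsilon\le n^{-1/2}m^{1/\bar p}k^{1/\bar q}\,(mk)^{-1/u}\,\E\|\xi\|_u
\lesssim n^{-1/2}m^{1/\bar p}k^{1/\bar q}.
\end{equation}

\emph{Case {\rm(b)}.} The identity maps $l^{m,k}_{p_1,q_1}\to F^*$ and
$F\to l^{m,k}_{p_2,q_2}$ have norm $1$. Hence
$a_n(\id_{m,k})\le\min\{1,11\varepsilon\}\le(11\varepsilon)^{2\theta}$,
and \eqref{key} follows from \eqref{eps}.

\emph{Case {\rm(a)}.} Here $F=l^{m,k}_{p_2,q_2}$. Take $H$ from
Lemma~\ref{gauss}. By duality, the distance in $F$ from a vector $z$ to
$H^\perp$ is the supremum of $\langle z,y\rangle$ over $y\in H$ with
$\|y\|_{F^*}\le1$. So $d_n(\id_{m,k})$ is at most the supremum of
$\|y\|_{p_1',q_1'}$ over these $y$. Define $\tilde p$ and $\tilde q$ by
$$
\frac1{\tilde p}=\theta+\frac{1-2\theta}{p_2},\qquad
\frac1{\tilde q}=\theta+\frac{1-2\theta}{q_2}.
$$
For such $y$, H\"older's inequality in the inner and outer sums gives
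$$
\|y\|_{\tilde p',\tilde q'}\le\|y\|_2^{2\theta}\,\|y\|_{F^*}^{1-2\theta}
\le(8\varepsilon)^{2\theta}.
$$
Therefore
$$
d_n(\id_{m,k})\le
m^{(1/\tilde p-1/p_1)_+}\,k^{(1/\tilde q-1/q_1)_+}\,(8\varepsilon)^{2\theta}.
$$
After substitution of \eqref{eps}, the exponent of $n$ is $-\theta$ and
that of $m$ is
$$
\frac{2\theta}{p_2}+\Bigl(\frac1{\tilde p}-\frac1{p_1}\Bigr)_+
=\max\Bigl\{\frac{2\theta}{p_2},\ \theta+\frac1{p_2}-\frac1{p_1}\Bigr\}
\le f_p(\theta).
$$
In the same way, the exponent of $k$ is at most $f_q(\theta)$.
\end{proof}

For the lower estimates we need only the spaces $l_p^N=(\R^N,\|\cdot\|_p)$.

\begin{Lem}\label{low}
In each of the cases {\rm(a)--(d)}, the width
$\mu_n(l^N_{p_1}\to l^N_{p_2})$ is at least $\frac12N^{-\kappa_p}$ if
$N>9n$, and at least $\frac12$ if $N>(9n)^{\bar p/2}$. The same holds with
$q$ in place of $p$.
\end{Lem}

\begin{proof}
We show that for $u\ge1$, $2\le p<\infty$ and $r\in\{1,\dots,N\}$,
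\begin{equation}\label{avg}
d_n(l^N_u\to l^N_p)\ge\tfrac12\,r^{1/p-1/u}\quad\text{if}\quad
9n<r^{1-2/p}N^{2/p}.
\end{equation}
Let $\zeta$ be uniformly distributed over the vectors with $r$ coordinates
equal to $\pm1$ and the others equal to zero. Suppose that the width is
smaller than claimed. Then some subspace $L$ of dimension at most $n$
contains, for each $\zeta$, a vector $y=y(\zeta)$ with
$\|\zeta-y\|_p\le\frac12r^{1/p}$. By H\"older's inequality,
$\langle\zeta,y\rangle\ge r/2$ and $\|y\|_2\le\frac32r^{1/p}N^{1/2-1/p}$.
Let $P$ be the orthogonal projection onto $L$. Since
$\E\,\zeta\zeta^T=\frac rNI$, we have $\E\|P\zeta\|_2^2\le rn/N$. Hence
$$
\frac r2\le\E\langle P\zeta,y\rangle
\le\Bigl(\frac{rn}N\Bigr)^{1/2}\cdot\frac32\,r^{1/p}N^{1/2-1/p},
$$
which contradicts the condition on $n$. This proves \eqref{avg}.

Take $u=p_1$. In case (a), the choice $(r,p)=(1,p_2)$ gives the second
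bound. The first is given by $(r,p)=(N,p_2)$ if $p_1\ge2$. If $p_1\le2$,
use $(r,p)=(1,2)$ and $\|\cdot\|_{p_2}\ge N^{1/p_2-1/2}\|\cdot\|_2$. In
case (c), use $(r,p)=(1,2)$, $\|\cdot\|_{p_2}\ge\|\cdot\|_2$ and
$a_n\ge d_n$.

Transposition shows that $a_n$ does not change when $(p_1,p_2)$ is replaced
by $(p_2',p_1')$. This reduces (d) to (c). In case (b) it allows us to
assume that $\bar p=p_2$, and then the bounds follow from (a), since
$a_n\ge d_n$.
\end{proof}

\section{Estimates for widths of weighted Besov classes}

\begin{proof}[\bf Proof of Theorem \ref{main}]
\emph{The upper estimate.}

{\bf Step 1.} Let $m$ and $k$ run over $\{1,2,4,\dots\}$. Partition
$\mathcal N$ into the blocks
$$
\mathcal N_{m,k}=\bigl\{(\nu,\z,e):\ m\le(1+\|\z\|_\infty)^d<2m,\ \
k\le1+|t|<2k\bigr\},
$$
where $t=\nu-\frac1d\log_2m$. Such a block meets at most $2k$ levels and
has at most $2^{2d+1}m$ indices on each of them. On this block,
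\eqref{tau} gives
$$
\tau_{\nu,\z}\asymp m^{-\delta/d}\,2^{-t\delta}(gv)(2^{-t})
=m^{-\delta/d}\cdot\begin{cases}
t^{-\alpha}\rho(t),&t\ge1,\\
2^{t(\gamma_g+\gamma_v-\delta)},&t<1.
\end{cases}
$$
By \eqref{slow} and the inequality $\gamma_g+\gamma_v>\delta$, in both
cases $\tau_{\nu,\z}\lesssim m^{-\delta/d}k^{-\alpha}\rho(k)$.

Let $D_{m,k}$ be the part of $D$ supported on $\mathcal N_{m,k}$. Then
$\|D_{m,k}\|\lesssim m^{-\delta/d}k^{-\alpha}\rho(k)$. These norms are
summable, so $D=\sum D_{m,k}$ is compact, and so is $\Id$. Moreover,
$D_{m,k}$ factors through $\id_{2^{2d+1}m,\,2k}$, and Theorem~\ref{prod}
yields, for each fixed $\theta>0$,
\begin{equation}\label{block}
\mu_x(D_{m,k})\lesssim
x^{-\theta}\,m^{f_p(\theta)-\delta/d}\,k^{f_q(\theta)-\alpha}\rho(k),
\qquad x>0.
\end{equation}

{\bf Step 2.} The two increasing affine functions defining $f_p$ take the
value $\delta/d$ at $\theta_1$ and $\theta_2$. Those defining $f_q$ take
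the value $\alpha$ at $\theta_3$ and $\theta_4$. An index is missing from
$J$ only when the two functions of its pair coincide. Write
$\theta_*=\theta_{j_*}$.

Suppose first that $j_*\in\{3,4\}$, and put $\sigma=\sigma_{j_*}$. Since
the minimum is strict, $f_p(\theta_*)<\delta/d$, and $f_q$ is affine near
$\theta_*$ with slope $1/\sigma$. So there is $\eta\in(0,\theta_*)$ such that
\begin{equation}\label{near}
f_p(\theta)-\frac\delta d\le-\eta,\qquad
f_q(\theta)-\alpha=\frac{\theta-\theta_*}\sigma
\qquad\text{for }\theta=\theta_*\pm\eta.
\end{equation}
Given $n\in\N$, put
$$
\varepsilon=\frac\eta{2\theta_*+2},\qquad
\Delta_k=\max\Bigl\{\frac{k^{1/\sigma}}n,\ \frac n{k^{1/\sigma}}\Bigr\},\qquad
x_{m,k}=n\,(m\Delta_k)^{-\varepsilon}.
$$
Use \eqref{block} with $\theta=\theta_*+\eta$ if $k\le n^\sigma$, and with
$\theta=\theta_*-\eta$ otherwise. In both cases $\theta<2\theta_*$, and by
\eqref{near}
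$$
n^{-\theta}k^{f_q(\theta)-\alpha}
=n^{-\theta_*}(k^{1/\sigma}/n)^{\theta-\theta_*}=n^{-\theta_*}\Delta_k^{-\eta}.
$$
Also $\rho(k)\lesssim\rho(n^\sigma)\Delta_k^\varepsilon$ by \eqref{slow}.
Thus
$$
\mu_{x_{m,k}}(D_{m,k})\lesssim
n^{-\theta_*}\rho(n^\sigma)\,(m\Delta_k)^{2\theta_*\varepsilon+\varepsilon-\eta}
=n^{-\theta_*}\rho(n^\sigma)\,(m\Delta_k)^{-\varepsilon}.
$$
Since $m$ and $k$ are powers of $2$, summing geometric series gives
$\sum_{m,k}(m\Delta_k)^{-\varepsilon}\le C$ with $C$ independent of $n$.
This bounds both the total rank and the total error. By \eqref{add},
$$
\mu_{Cn}(D)\lesssim n^{-\theta_*}\rho(n^\sigma).
$$
Monotonicity of the widths and \eqref{slow} allow us to replace $Cn$ by $n$.

Now let $j_*\in\{1,2\}$. Put $\sigma=1$ if $j_*=1$ and $\sigma=\bar p/2$ if
$j_*=2$. This time $f_q(\theta_*)<\alpha$. So for small $\eta$ and
$\theta=\theta_*\pm\eta$ we have, in place of \eqref{near},
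$$
k^{f_q(\theta)-\alpha}\rho(k)\lesssim k^{-\eta},\qquad
f_p(\theta)-\frac\delta d=\frac{\theta-\theta_*}\sigma.
$$
The same computation, with $m$ and $k$ interchanged and without the factor
$\rho$, gives $\mu_n(D)\lesssim n^{-\theta_*}$.

\medskip
\emph{The lower estimate.} Given $N\in\N$, we restrict $D$ to two sets of
$N$ coordinates. For the first set, take the least $\nu$ with
$2^{\nu d}\ge N$ and any $N$ indices $(\nu,\z,1)$ with
$\z\in[2^\nu,2^{\nu+1})^d$. They lie on one level, and
$\tau_{\nu,\z}\asymp N^{-\delta/d}$ by \eqref{tau}. For the second set,
take the indices $(\nu,0,1)$ with $N\le\nu<2N$. They lie on distinct
levels, and $\tau_{\nu,0}\asymp N^{-\alpha}\rho(N)$. Coordinate projections
have norm $1$, so
$$
\mu_n(D)\gtrsim N^{-\delta/d}\,\mu_n(l^N_{p_1}\to l^N_{p_2}),\qquad
\mu_n(D)\gtrsim N^{-\alpha}\rho(N)\,\mu_n(l^N_{q_1}\to l^N_{q_2}).
$$
Take $N=10n$ and $N=\lceil(10n)^{\bar p/2}\rceil$ in the first inequality,
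and $N=10n$ and $N=\lceil(10n)^{\bar q/2}\rceil$ in the second. By
Lemma~\ref{low} and \eqref{slow}, these four choices give
$$
\mu_n(D)\gtrsim n^{-\theta_j}\rho(n^{\sigma_j}),\qquad j=1,2,3,4.
$$

\medskip
\emph{The equality $\lambda_n=a_n$.} Write $\Id:X\to Y$. The space $X$ is
isomorphic to $l_{p_1,q_1}$, so it is reflexive. Since $\Id$ is injective,
the functionals $\phi\circ\Id$ with $\phi\in Y^*$ are norm dense in $X^*$.
Hence every operator $X\to Y$ of rank at most $n$ is a norm limit of
operators $A\circ\Id$, where $A:Y\to Y$ has rank at most $n$. This gives
$\lambda_n(\Id)\le a_n(\Id)$, and the reverse inequality always holds.
\end{proof}

\end{document}
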